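\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\kk}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Ellipticity of uniformly rational varieties and their cones]
{A short proof of the ellipticity of uniformly rational
varieties and their cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arzhantsev, Kaliman and Zaidenberg
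[Adv. Math. 437 (2024), 109449] proved that complete uniformly
rational varieties are elliptic in the sense of Gromov, and that so
are the punctured cones defined by ample divisors on them.
We obtain both assertions from a single elementary construction.
A rational chart lifts to a homogeneous polynomial map into the cone.
Translations in the source of this map give explicit equivariant
sprays on the cone, and these descend to the base.
Neither the localization theorem for sprays nor the equivalence of
ellipticity and subellipticity is needed. The construction also
determines which principal torus bundles over such a variety are
elliptic.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The ground field $\kk$ is algebraically closed of characteristic zero.
Varieties are irreducible and separated, and bundles are locally
trivial in the Zariski topology. A variety is \emph{quasiaffine} if it
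is isomorphic to a locally closed subvariety of some $\A^N$. For a
regular function $f$ on a variety $Y$ we put $Y_f=\{f\ne0\}$. For a
line bundle $F$ we denote by $F^\times$ the complement of the zero
section in its total space.

\subsection{Sprays and ellipticity}
A \emph{spray} on a smooth variety $X$ consists of a vector bundle
$E\to X$ and a morphism $s\colon E\to X$ with $s(0_x)=x$ for all
$x\in X$. It is \emph{dominating} if for every $x$ the differential of
$s|_{E_x}$ at $0_x$ maps onto $T_xX$. Following Gromov \cite{Gro89},
one calls $X$ (algebraically) \emph{elliptic} if it carries a
dominating spray. See \cite{For17} for the role of this notion in Oka
theory.

Ellipticity is usually established with the help of two general
theorems. The first says that it is a local property
\cite[3.5.B]{Gro89}, \cite[Appendix~B]{KZ23b}. The second says that a
dominating family of sprays can be replaced by one dominating spray
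\cite{KZ23a}.

\subsection{Uniformly rational varieties and their cones}
A variety of dimension $n$ is \emph{uniformly rational} if it is
covered by open sets isomorphic to open subsets of $\A^n$. In
particular, it is smooth.

Arzhantsev, Kaliman and Zaidenberg \cite{AKZ24} proved that a complete
uniformly rational variety $X$ is elliptic by applying the general
theorems above to sprays along rational curves. For a punctured cone
over $X$ they developed the method of \cite{KZ23b}. Sprays are lifted
from $X$ to the cone, and the vertical tangent direction is obtained
by comparing the lifts of two sprays whose orbits cover one complete
rational curve.

Several extensions followed. Banecki \cite{Ban24} proved the
ellipticity of smooth projective retract rational varieties, and
Kaliman \cite{Kal26} replaced projectivity by completeness. For
uniformly rational $X$ their arguments are brief, but they rely on the
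localization theorem and on the ellipticity of $\A^n\setminus Z$ for
$Z$ of codimension at least two. As for cones, Kaliman \cite{Kal25}
showed that $F^\times$ is elliptic for every nontrivial line bundle
$F$ on a complete stably uniformly rational variety. Dvorsky, Kaliman
and Zaidenberg \cite[Lemma~4.1]{DKZ26} gave a streamlined criterion
for the ellipticity of $F^\times$, again in terms of families of
complete rational curves on the base.

\subsection{Main results}
Our purpose is to give a direct proof of the main theorem of
\cite{AKZ24} (Theorem~1.3 there).

\begin{thm}\label{thm:main}
Let $X$ be a complete uniformly rational variety with $\dim X>0$.
\begin{enumerate}
\item[{\rm(i)}] The variety $X$ is elliptic.
\item[{\rm(ii)}] If $X$ is projective and $F=\cO_X(\pm D)$ for an
ample divisor $D$, then $F^\times$ is elliptic.
\end{enumerate}
\end{thm}

We reverse the order of the earlier proof: the sprays are built on the
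cone and then pushed down to $X$. For (i), where $X$ need not be
projective, a quasiaffine torus bundle plays the role of the cone.
This has two advantages. First, on a quasiaffine variety one extends a
local spray by clearing denominators in a polynomial, and one composes
the resulting sprays by substitution. So the two general theorems are
not needed. Second, a rational chart of $X$ lifts to a
\emph{homogeneous} polynomial map into the cone, and Euler's identity
supplies the vertical direction. So there are no sprays to lift and no
orbits to compare. The proof consists of Lemma~\ref{lem:qa},
Section~\ref{sec:sprays} and Sections~\ref{ss:param}--\ref{ss:proof}.
It quotes only textbook facts of algebraic geometry.

Several ingredients are known. Moving along lines that miss a set of
codimension two, rescaling the parameter by a power of a function, and
composing sprays go back to Gromov \cite{Gro89}; see also
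\cite[Sec.~6.4]{For17}, \cite[Lemma~3.1]{AKZ24} and
\cite[Lemma~2.2]{DKZ26}. Sprays are transported along a map with a
local section in \cite{Ban24,Kal26}. Passing from affine charts to a
quasiaffine torus bundle is the approach of Arzhantsev, Perepechko and
S\"u\ss\ \cite{APS14}, who construct additive group actions on the
universal torsor of a variety covered by affine spaces.

One further argument, independent of the proof of
Theorem~\ref{thm:main}, gives the following complement.

\begin{thm}\label{thm:tori}
The total space of a principal torus bundle over a complete uniformly
rational variety of positive dimension is elliptic if and only if all
its invertible regular functions are constant.
\end{thm}

For a $\Gm$-bundle the condition means that the bundle is nontrivial,
because the Picard group of the base has no torsion. This case is due
to Kaliman \cite{Kal25}.

\subsection{Quasiaffine torus bundles}
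The following lemma is well known; cf.\ \cite{Hau02}.

\begin{lem}\label{lem:qa}
Let $X$ be a smooth variety.
\begin{enumerate}
\item[{\rm(a)}] There are a torus $\TT$ and a principal $\TT$-bundle
$\pi\colon Y\to X$ with $Y$ quasiaffine.
\item[{\rm(b)}] If $L$ is an ample line bundle on $X$, then
$L^\times\simeq(L^{-1})^\times$ is quasiaffine.
\end{enumerate}
\end{lem}

\begin{proof}
A variety $Y$ is quasiaffine as soon as it is covered by affine open
sets of the form $Y_f$ with $f\in\cO(Y)$, see \cite[II, 5.1.2]{EGA}.

(a) Cover $X$ by nonempty affine open sets $U_1,\dots,U_r$. Every
component of $X\setminus U_j$ has codimension one
\cite[IV, 21.12.7]{EGA}. Hence $U_j$ is the nonvanishing locus of a
section of a line bundle $L_j$. Let $Y$ be the fiber product of the
$(L_j^{-1})^\times$ over $X$; this is a principal $\Gm^r$-bundle. Our
sections define regular functions $f_j$ on $Y$, and the sets
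$Y_{f_j}=\pi^{-1}(U_j)$ are affine and cover $Y$.

(b) Here $X$ is covered by affine nonvanishing loci of sections of
positive powers of $L$. These sections are functions on
$(L^{-1})^\times$, and we conclude as in (a). The isomorphism
$L^\times\simeq(L^{-1})^\times$ is the fiberwise inversion.
\end{proof}

\section{Equivariant sprays}\label{sec:sprays}
In this section $X$ is a smooth variety, $\TT$ is a torus, and
$\pi\colon Y\to X$ is a principal $\TT$-bundle whose total space is a
locally closed subvariety $Y\subset\A^N$.

\begin{defi}
An \emph{equivariant spray} on $Y$ is a $\TT$-equivariant morphism
$s\colon Y\times V\to Y$ with $s(y,0)=y$, where $V$ is a finite
dimensional $\TT$-module. We let $\Delta_s(y)\subset T_yY$ be the
image of the differential of $s(y,\cdot)$ at $0$.
\end{defi}

If $s_1$ and $s_2$ are equivariant sprays, then so is their
\emph{composition} $s(y,v_1,v_2)=s_2(s_1(y,v_1),v_2)$. Setting
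$v_2=0$ and then $v_1=0$ we see that
\begin{equation}\label{eq:sum}
\Delta_s(y)=\Delta_{s_1}(y)+\Delta_{s_2}(y)
\quad\text{for all } y\in Y.
\end{equation}

For Theorem~\ref{thm:main} we need the next lemma only with $H=\TT$
and $H=\{1\}$, that is, with $Y'=X$ and $Y'=Y$.

\begin{lem}\label{lem:descent}
Let $H\subset\TT$ be a subtorus and $q\colon Y\to Y'=Y/H$ be the
quotient map. Suppose that for every $x\in X$ there are a point
$y\in\pi^{-1}(x)$ and an equivariant spray $s$ with
$\dd q(\Delta_s(y))=T_{q(y)}Y'$. Then $Y'$ is elliptic.
\end{lem}

\begin{proof}
For a fixed $s$, the points $y$ where this equality holds form an open
$\TT$-stable set. By assumption these sets cover $Y$, so finitely many
of them do. By \eqref{eq:sum}, the composition
$s\colon Y\times V\to Y$ of the corresponding sprays satisfies the
equality at every point of $Y$. The morphism $q\circ s$ is
$H$-invariant, so it descends to a morphism $s'\colon E\to Y'$, where
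$E=(Y\times V)/H$ is the vector bundle on $Y'$ associated with $V$.
The isomorphism $V\to E_{q(y)}$, $v\mapsto[y,v]$, identifies
$s'|_{E_{q(y)}}$ with $q\circ s(y,\cdot)$. Thus $s'$ is a dominating
spray.
\end{proof}

\begin{defi}\label{def:param}
A \emph{parametrization of $Y$ at $x\in X$} is a pair of morphisms
\[
U\xrightarrow{\ z\ }\Omega\xrightarrow{\ R\ }Y
\quad\text{with}\quad \pi\circ R\circ z=\id_U,
\]
where $U$ is an open neighborhood of $x$, and $\Omega$ is the
complement in some $\A^m$ of a closed subset of codimension at least
two. We put $y_0=R(z(x))$ and write $\dd R\colon\kk^m\to T_{y_0}Y$
for the differential of $R$ at $z(x)$.
\end{defi}

Since $R\circ z$ is a section of $\pi$ over $U$, the map
$\dd\pi\circ\dd R\colon \kk^m\to T_xX$ is surjective. For the same
reason, the equality
\begin{equation}\label{eq:tau}
y=\tau(y)\cdot R\bigl(z(\pi(y))\bigr)
\end{equation}
defines a $\TT$-equivariant morphism $\tau\colon\pi^{-1}(U)\to\TT$
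with $\tau(y_0)=1$.

\begin{prop}\label{prop:spray}
For every parametrization of $Y$ at $x$ there is an equivariant spray
$s$ on $Y$ with $\Delta_s(y_0)=\dd R(\kk^m)$.
\end{prop}

\begin{proof}
Let $Z$ be the closure of $\A^m\setminus\Omega$ in $\PP^m$. We have
$z(x)\notin Z$ and $\dim Z\le m-2$, so the projection from $z(x)$
sends $Z$ to a proper closed subset of $\PP^{m-1}$. Hence $\kk^m$ has
a basis of vectors $v$ such that the projective line through $z(x)$
with direction $v$ misses $Z$. By \eqref{eq:sum}, it suffices to find
for each such $v$ an equivariant spray with
$\Delta_s(y_0)=\kk\,\dd R(v)$.

The points $(u,(a:b))\in U\times\PP^1$ with $(a:az(u)+bv)\in Z$ form
a closed set. Its image in $U$ is closed and does not contain $x$.
Removing this image from $U$, we get $z(u)+tv\in\Omega$ for all
$u\in U$ and $t\in\kk$. So we have a morphism
\[
\sigma\colon\pi^{-1}(U)\times\A^1\to Y,\qquad
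\sigma(y,t)=\tau(y)\cdot R\bigl(z(\pi(y))+tv\bigr).
\]
It satisfies $\sigma(y,0)=y$ and $\sigma(gy,t)=g\,\sigma(y,t)$ for
$g\in\TT$.

The ideal of $Y\setminus\pi^{-1}(U)$ in $\cO(Y)$ does not vanish at
$y_0$, because $Y$ is quasiaffine. It is $\TT$-stable, hence spanned
by weight vectors. Thus it contains a function $f$ with $f(y_0)=1$ and
$f(gy)=\chi(g)f(y)$ for some character $\chi$ of $\TT$. We have
$Y_f\subset\pi^{-1}(U)$, and $\cO(Y_f)=\cO(Y)[1/f]$ by
\cite[Ch.~II, Lemma~5.14]{Har77}. Therefore, as a map
$Y_f\times\A^1\to\A^N$,
\[
\sigma(y,t)=y+f(y)^{-k}\sum_{j=1}^{l}a_j(y)\,t^j
\]
for some $k\ge0$ and some morphisms $a_j\colon Y\to\A^N$. Replacing
$t$ by $f(y)^{k+1}t$ we obtain
\[
s(y,t)=y+\sum_{j=1}^{l}f(y)^{(k+1)j-k}\,a_j(y)\,t^j .
\]
All the exponents of $f$ are positive. So $s$ is regular on
$Y\times\A^1$, and
\[
s(y,t)=
\begin{cases}
\sigma\bigl(y,f(y)^{k+1}t\bigr)&\text{if } f(y)\ne0,\\
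y&\text{if } f(y)=0.
\end{cases}
\]
This shows that $s$ takes its values in $Y$, and that it is
equivariant when $\TT$ acts on $V=\A^1$ through $\chi^{-k-1}$.
Finally, $s(y_0,t)=R(z(x)+tv)$, whence
$\Delta_s(y_0)=\kk\,\dd R(v)$.
\end{proof}

\section{Uniformly rational varieties}
Throughout this section $X$ is a complete uniformly rational variety
of dimension $n\ge1$.

\subsection{Homogeneous parametrizations}\label{ss:param}
\begin{lem}\label{lem:param}
Let $\pi\colon Y\to X$ be a principal $\TT$-bundle with
$Y\subset\A^N$ quasiaffine. Then $Y$ has a parametrization at every
$x\in X$. If $\TT=\Gm$, then it can be chosen with $\dd R$ surjective.
\end{lem}

\begin{proof}
Choose an open embedding $\iota\colon U\to\A^n\subset\PP^n$ of a
neighborhood $U$ of $x$. Since $X$ is complete, the valuative
criterion extends $\iota^{-1}$ to a morphism $h\colon P\to X$, where
$P\subset\PP^n$ is open with complement of codimension at least two.
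Let $\Omega\subset\A^{n+1}\setminus\{0\}$ be the preimage of $P$. As
$n\ge1$, the complement of $\Omega$ in $\A^{n+1}$ also has codimension
at least two. Consequently,
\[
\Pic(\Omega)=0\quad\text{and}\quad\cO(\Omega)=\kk[w_0,\dots,w_n].
\]
By the first equality, every principal $\TT$-bundle on $\Omega$ is
trivial. Hence the morphism $w\mapsto h([w])$ lifts to a morphism
$R\colon\Omega\to Y$. Together with $z(u)=(1,\iota(u))$ it forms a
parametrization at $x$.

Let now $\TT=\Gm$. For $c\in\Gm$ the points $R(cw)$ and $R(w)$ lie in
the same fiber of $\pi$. Their ratio is a unit of
$\cO(\Gm\times\Omega)=\kk[c^{\pm1},w_0,\dots,w_n]$ which equals $1$
for $c=1$. Thus, for some integer $e$,
\begin{equation}\label{eq:euler}
R(cw)=c^e\cdot R(w),
\end{equation}
the dot denoting the action on $Y$. If $e$ were zero, the coordinates
of $R\colon\Omega\to\A^N$ would be homogeneous polynomials of degree
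zero. Then $R$ would be constant, contrary to
$\pi\circ R\circ z=\id_U$. So $e\ne0$. Differentiating
\eqref{eq:euler} at $c=1$ with $w=z(x)$, we find that $\dd R(z(x))$
spans the tangent line at $y_0$ to the fiber of $\pi$. Since
$\dd\pi\circ\dd R$ is surjective, so is $\dd R$.
\end{proof}

\subsection{The main theorem}\label{ss:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take $Y$ as in Lemma~\ref{lem:qa}(a). For (ii), take
$Y=F^\times$, which is quasiaffine by Lemma~\ref{lem:qa}(b). Given
$x\in X$, Lemma~\ref{lem:param} and Proposition~\ref{prop:spray}
provide a point $y_0\in\pi^{-1}(x)$ and an equivariant spray $s$ with
$\Delta_s(y_0)=\dd R(\kk^{n+1})$. This space projects onto $T_xX$,
and in case (ii) it equals $T_{y_0}Y$. Now apply
Lemma~\ref{lem:descent}, with $H=\TT$ for (i) and $H=\{1\}$ for (ii).
\end{proof}

\subsection{Arbitrary torus bundles}
Without ampleness, homogeneity need not yield all vertical directions.
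We obtain them by applying Proposition~\ref{prop:spray} to further
parametrizations.

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Let $Y'\to X$ be a principal $\TT'$-bundle. An invertible function on
$Y'$ is constant on the image of any affine space. If $Y'$ is
elliptic, such a function has zero differential and so is constant.

Conversely, assume that $\cO(Y')^*=\kk^*$. By Lemma~\ref{lem:qa}(a)
there are a torus $H$ and a quasiaffine principal $H$-bundle
$Y''\to X$. Then $Y=Y'\times_XY''$ is a principal bundle over $X$ with
group $\TT=\TT'\times H$, and $Y/H=Y'$. Being affine over $Y''$, the
variety $Y$ is quasiaffine. Using weight vectors as coordinates, we
embed it equivariantly in a $\TT$-module $\A^N$. Fix $x\in X$ and a
parametrization $(z,R)$ at $x$, with the notation of
Definition~\ref{def:param}. Note that $R$ extends to a polynomial map
$\A^m\to\A^N$.

For a one-parameter subgroup $\lambda\colon\Gm\to\TT$ and
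$\gamma\in\kk((t))^m$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\lambda(t)\cdot R(\gamma(t)+t^kw)-\lambda(t)\cdot R(\gamma(t))
\in t\,\bigl(\kk[[t]][w]\bigr)^N\quad\text{for } k\gg0.
\end{equation}
Call $\lambda$ \emph{admissible} if, for some $\gamma$, the series
$\lambda(t)\cdot R(\gamma(t))$ has no pole and its value at $t=0$ lies
in $Y$. By \eqref{eq:taylor} we may then truncate $\gamma$ to a
Laurent polynomial. For $k\gg0$,
\[
R_\lambda(w,t)=\lambda(t)\cdot R(\gamma(t)+t^kw)
\]
is a polynomial map on $\A^{m+1}$ which sends the hyperplane $t=0$ to
a point of $Y$. So it takes values in $Y$ outside the closure of the
set $\{t\ne0,\ \gamma(t)+t^kw\notin\Omega\}$, which has codimension at
least two. Together with $z_\lambda(u)=(z(u)-\gamma(1),1)$ it forms a
parametrization at $x$ with the same point $y_0$. The image of
$\dd R_\lambda$ contains the image of $\dd R$ and the velocity of
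$\lambda(t)\cdot y_0$ at $t=1$. By Proposition~\ref{prop:spray},
\eqref{eq:sum} and Lemma~\ref{lem:descent}, it remains to show that
the projections to $\TT'$ of the admissible subgroups span its Lie
algebra. For this it suffices to find, for each nontrivial character
$\chi$ of $\TT'=\TT/H$, an admissible $\lambda$ with
$\chi\circ\lambda\ne1$.

With $\tau$ as in \eqref{eq:tau}, the function $\chi\circ\tau$ on
$\pi^{-1}(U)$ is invertible, nonconstant and $H$-invariant. By our
assumption it does not extend to an invertible function on $Y$. Hence
it has a zero or a pole along a divisorial component of
$Y\setminus\pi^{-1}(U)$. Let $\alpha\in Y(\kk[[t]])$ be a formal arc
transversal to this component at a general point. Then $\tau(\alpha)$
is defined over $\kk((t))$, and $\chi(\tau(\alpha))$ has nonzero order
in $t$. Write $\tau(\alpha)=\varepsilon(t)\lambda(t)$, where
$\varepsilon\in\TT(\kk[[t]])$ and $\lambda$ is a one-parameter
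subgroup. Then $\chi\circ\lambda\ne1$. For $\gamma=z(\pi(\alpha))$,
equality \eqref{eq:tau} gives
\[
\lambda(t)\cdot R(\gamma(t))=\varepsilon(t)^{-1}\cdot\alpha(t)
\in Y(\kk[[t]]).
\]
Thus $\lambda$ is admissible.
\end{proof}

\begin{rem}
Uniform rationality entered only through Lemma~\ref{lem:param}. Its
proof needs just a morphism $\iota\colon U\to\A^n$, for some $n$, and
a rational map $h\colon\PP^n\dashrightarrow X$ regular along
$\iota(U)$ with $h\circ\iota=\id_U$. Banecki \cite{Ban24} proved that
such a pair exists near every point of a smooth retract rational
variety. Combined with his theorem, our proofs give
Theorems~\ref{thm:main} and~\ref{thm:tori} for all smooth complete
retract rational varieties of positive dimension.
\end{rem}

\section{Examples}
For an ordinary affine cone the construction reduces to one formula.

\begin{exa}
Let $Y\subset\A^{N+1}\setminus\{0\}$ be the punctured cone over a
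uniformly rational projective variety $X\subset\PP^N$ of dimension
$n\ge1$, and let $y_0\in Y$. Write a chart $X\dashrightarrow\PP^n$ at
$[y_0]$ as a tuple $G$ of forms with $G(y_0)\ne0$, and write its
inverse as a tuple $R$ of forms without common factor. Then
$R(G(y))=\varphi(y)\,y$, where $\varphi\in\cO(Y)$ and
$\varphi(y_0)\ne0$. The cone $Z=\{R=0\}\subset\A^{n+1}$ has
codimension at least two, so a general vector $v$ lies outside
$Z+\kk\,G(y_0)$. The points $y\in Y$ such that $aG(y)+bv\in Z$ for
some $(a:b)\in\PP^1$ then form a closed $\Gm$-stable set which misses
$y_0$. Choose a form $\psi$ vanishing on this set but not at $y_0$,
and put
\[
s(y,t)=\frac{R\bigl(G(y)+t\,\varphi(y)^2\psi(y)\,v\bigr)}{\varphi(y)}.
\]
By Taylor's formula, $s(y,t)-y$ is regular and divisible by
$t\varphi\psi$. Hence $s(y,t)=y$ where $\varphi\psi$ vanishes, while
elsewhere $s(y,t)\in Y$ by the choice of $\psi$. So $s$ is a spray on
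$Y$. Its velocity at $y_0$ is a nonzero multiple of
$\dd_{G(y_0)}R(v)$. As $v$ varies, these vectors span a space which
projects onto $T_{[y_0]}X$ and, by Euler's identity, contains $y_0$.
This space is therefore $T_{y_0}Y$.
\end{exa}

In the proof of Theorem~\ref{thm:main} the characteristic was used
only when differentiating \eqref{eq:euler}. So part (i) holds over any
algebraically closed field. Part (ii) does not.

\begin{exa}
Suppose, for this example only, that $\kk$ has characteristic $p>0$.
Let $Y=\cO_{\PP^1}(-p)^\times$, and let
$\mu\colon\A^2\setminus\{0\}=\cO_{\PP^1}(-1)^\times\to Y$ be the
fiberwise $p$-th power. Every morphism $\A^r\to Y$ factors through
$\mu$, because $\Pic(\A^r)=0$ and the invertible functions on $\A^r$
are constants, hence $p$-th powers. The differential of $\mu$ has rank
one everywhere. Thus the surface $Y$ has no dominating spray.
\end{exa}

\end{document}
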